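\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\rank}{{\rm rank}}

\begin{document}
\title{The optimal size of the catalysts in correlated majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller and Pastena showed that, up to a rank condition, every increase $\delta>0$ of Shannon entropy can be realized by a bistochastic map with the help of catalysts that keep their marginals but become correlated. We determine how large these catalysts must be as $\delta\to 0$. For distributions on $m$ points, two copies of one universal catalyst of log-dimension $O(\delta^{-1/4}\log m)$ suffice, and this order is optimal for any number of catalysts. For a single catalyst that becomes correlated with the system, we find the exact asymptotics: the minimal log-dimension is generically $\pi|\Delta|/\sqrt{2V\delta}$, where $V$ is the final variance of surprisal and $\Delta$ is the change of that variance. All transitions are exact.
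\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{ajorization} orders probability distributions by their disorder~\cite{MarshallOlkin}: we write $p\succ q$ if some bistochastic matrix takes $p$ to $q$. Shannon entropy $H$ cannot decrease in such a transition, but an increase of $H$ is far from sufficient for it. In thermodynamic language, small systems obey more constraints than the second law.

The additional constraints disappear if correlations may be created. M\"uller and Pastena~\cite{MP} studied the relation
\begin{equation}
   p\otimes r_1\otimes\ldots\otimes r_k\succ q\otimes r_{1,\ldots,k},
   \label{eqC}
\end{equation}
where $r_{1,\ldots,k}$ is a joint distribution of the ``catalysts'' $r_1,\ldots,r_k$, and called it \emph{c-trumping}. Their main theorem says that, if $q$ is not a permutation of $p$, then~(\ref{eqC}) has a solution exactly when $H(p)<H(q)$ and $p$ has at most as many non-zero entries as $q$, and that $k=3$ is enough. M\"uller~\cite{Mueller} later proved that the same conditions characterize
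\begin{equation}
   p_A\otimes r_B\succ q_{AB},\qquad q_A=q,\quad q_B=r,
   \label{eqS}
\end{equation}
where a single catalyst becomes correlated with the system. This also shows that $k=2$ is enough in~(\ref{eqC}).

These results leave open how large the catalysts have to be, a problem raised in~\cite{Mueller}. The difficult regime is that of nearly reversible transitions, in which the entropy gap
\[
   \delta:=H(q)-H(p)
\]
is small. For~(\ref{eqS}), the known constructions have log-dimension of order $\delta^{-2}$, even if an error in the final state is tolerated~\cite{Wilming21,LBK}, while the known lower bound is of order $\delta^{-1/8}$~\cite{BNW}.

Here we solve the problem for both relations. Theorem~\ref{TheMain} strengthens the theorem of~\cite{MP} to two identical catalysts of log-dimension $O(\delta^{-1/4})$, which serve all admissible pairs $(p,q)$ at once. Theorem~\ref{TheOrder} gives a matching lower bound for every $k$, and finds the exponent in the degenerate cases too. Theorem~\ref{TheSingle} shows that the answer for~(\ref{eqS}) is $\delta^{-1/2}$ and determines the leading constant.

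Section~\ref{SecResults} states the results and compares them with earlier work. Section~\ref{SecMain} constructs the catalysts for~(\ref{eqC}), and Section~\ref{SecOrder} proves that they are optimal. Section~\ref{SecSingle} treats~(\ref{eqS}), and Section~\ref{SecConclusions} lists what remains open.

\section{Main results and their context}
\label{SecResults}
A distribution is a finite probability vector $u$. We write $\dim u$ for its number of entries and $\rank(u)$ for its number of non-zero entries. The uniform distribution on $m$ points is $\eta_m$, logarithms are natural, and $D(\cdot\|\cdot)$ is relative entropy. The \emph{surprisal} $S_u$ is the random variable $-\log u_i$, with $i$ drawn from $u$. Its mean is $H(u)$, and its variance is denoted $V(u)$.

\begin{theorem}
\label{TheMain}
There is an absolute constant $C$ with the following property. Let $m\geq 2$ and $\mu>0$, and let $\delta>0$ be sufficiently small in terms of $m$ and $\mu$. Then there is a distribution $r$ with
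\[
   \log\dim r\leq C\,\delta^{-1/4}\log m
\]
such that, for all distributions $p,q\in\R^m$ with $\rank(p)\leq\rank(q)$, $H(q)-H(p)\geq\delta$, and all non-zero entries of $q$ at least $\mu$, we have
\[
   p\otimes r\otimes r\succ q\otimes r_{12}
\]
for some distribution $r_{12}$ whose two marginals equal $r$.
\end{theorem}

Any given pair with $\rank(p)\leq\rank(q)$ and $H(p)<H(q)$ is covered once $\mu$ and $\delta$ are small. Hence Theorem~\ref{TheMain} contains the existence statement of~\cite{MP} and its improvement to $k=2$. Unlike the proof in~\cite{MP}, ours does not use the trumping criterion of Klimesh and Turgut~\cite{Klimesh,Turgut}.

To discuss optimality, let $d_c(p,q)$ be the smallest value of $\prod_i\dim r_i$ among the solutions of~(\ref{eqC}), with $k$ arbitrary. Let $d_s(p,q)$ be the smallest value of $\dim r$ among the solutions of~(\ref{eqS}). Both are governed by the moment differences
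\[
   \Delta_l(p,q):=\E S_q^l-\E S_p^l,
\]
of which the first is $\delta$. We call a sequence of pairs $(p,q)$ of distributions in $\R^m$ \emph{critical of order $j\geq 2$} if
\begin{itemize}
\item it converges to a pair $(p^*,q^*)$ with $q^*$ of full rank;
\item $\delta>0$, $\delta\to 0$, and $\Delta_l(p,q)=O(\delta)$ for $l<j$;
\item $\Delta:=\Delta_j(p^*,q^*)\neq 0$.
\end{itemize}
The index of the sequence is suppressed throughout. Note that $q^*\neq\eta_m$, since otherwise $H(p^*)=\log m$ and $p^*=q^*$. Thus $V:=V(q^*)>0$ and $H(p^*)<\log m$.

The generic order is $j=2$. It involves no condition on the rate of convergence, and $\Delta=V(q^*)-V(p^*)$. More generally, let $p^*$ and $q^*$ be any two distributions of equal entropy that are not permutations of each other, with $q^*$ of full rank. Their surprisals have different finitely supported laws, so there is a first moment $j$ in which they differ. The pairs $(p^*,(1-x)q^*+x\eta_m)$ with $x\searrow 0$ are then critical of order $j$, because $\delta\geq x(\log m-H(q^*))$.

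\begin{theorem}
\label{TheOrder}
For every $j\geq 2$ there is a constant $C_j$ such that every critical sequence of order $j$ eventually satisfies
\[
   \frac 1{C_j}\left(\frac{\Delta^2}\delta\right)^{\frac 1{2j}}\leq\log d_c(p,q)\leq C_j\left(\frac{\Delta^2}\delta\right)^{\frac 1{2j}}.
\]
The upper bound is achieved with $k=2$. The lower bound holds even for $\sum_iH(r_i)$, for every solution of~(\ref{eqC}).
\end{theorem}

\begin{corollary}
\label{CorOptimal}
There is an absolute constant $c>0$ such that, for every $m\geq 4$ and all $\delta>0$ sufficiently small in terms of $m$, some pair $p,q\in\R^m$ with entropy gap $\delta$ and $\min_iq_i\geq 1/(2m)$ has $\log d_c(p,q)\geq c\,\delta^{-1/4}\log m$.
\end{corollary}

So the bound in Theorem~\ref{TheMain} has the right dependence on both $\delta$ and $m$. In the worst case, using more catalysts, or adapting them to $p$ and $q$, saves at most a constant factor.

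The constant for~(\ref{eqS}) comes from a variational problem. A \emph{profile} is a smooth probability density $\rho$ on $\R$ that vanishes outside $[0,1]$ and satisfies $|\rho^{(l)}|\leq C_{l,\epsilon}\,\rho^{1-\epsilon}$ for all $l\geq 1$ and $\epsilon\in(0,1)$, with suitable constants $C_{l,\epsilon}$. An example is the density $\varphi$ proportional to $\exp(-1/(x(1-x)))$ on $(0,1)$. Set
\[
   J_n(\rho):=\int_{\rho>0}\frac{(\rho^{(n)})^2}\rho,\qquad \Lambda_n:=\inf_{\rm profiles}J_n(\rho).
\]
Thus $J_1$ is Fisher information. Lemma~\ref{LemFisher} shows that $0<\Lambda_n<\infty$ and recovers the classical value $\Lambda_1=4\pi^2$, cf.~\cite{Bickel}.

\begin{theorem}
\label{TheSingle}
Along every critical sequence of order $j$,
\[
   \log d_s(p,q)=(1+o(1))\left(\frac{\Lambda_{j-1}\,\Delta^2}{2\,(j!)^2\,V\delta}\right)^{\frac 1{2j-2}}.
\]
In particular, for $j=2$,
\[
   \log d_s(p,q)=(1+o(1))\,\frac{\pi\,|V(q)-V(p)|}{\sqrt{2\,V(q)\,\delta}}.
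\]
\end{theorem}

\begin{table*}
\centering
\caption{Logarithm of the catalyst dimension as the entropy gap $\delta$ tends to zero.}
\label{TableSize}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
relation & earlier upper bound & earlier lower bound & here, order $2$ & here, order $j$\\
\hline\hline
(\ref{eqC}) & finite~\cite{MP,Mueller} & -- & $\Theta(\delta^{-1/4})$ & $\Theta(\delta^{-1/(2j)})$\\
\hline
(\ref{eqS}) & $O(\delta^{-2}\log(1/\epsilon))$ with error $\epsilon$~\cite{Wilming21} & $\Omega(\delta^{-1/8})$~\cite{BNW} & $\sim\pi|\Delta|/\sqrt{2V\delta}$ & $\Theta(\delta^{-1/(2j-2)})$, sharp constant\\
\hline
\end{tabular}
\end{table*}

Table~\ref{TableSize} compares these statements with earlier ones. The upper bounds of Wilming~\cite{Wilming21} and of Lipka-Bartosik and Korzekwa~\cite{LBK} use the construction of~\cite{Duan,SS}, in which the catalyst stores many copies of the system. Typicality then requires about $\delta^{-2}$ copies in general. Wilming~\cite{Wilming22} made this construction exact by a convexity argument. Universal catalysts for approximate transitions were obtained in~\cite{LBS,Datta}; what Theorem~\ref{TheMain} adds is that universality is compatible with exactness and optimal size.

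The closest earlier lower bound is due to Boes, Ng and Wilming~\cite{BNW}, who discovered that lowering the variance of surprisal at a small entropy gap requires a large catalyst. Their bound covers quantum catalysts, and so does the lower bound in Theorem~\ref{TheSingle}. Indeed, if a unital channel maps $\varrho\otimes\sigma$ to a state with marginals $\varrho'$ and $\sigma$, then the diagonal of that state in the product of their eigenbases solves~(\ref{eqS}) for the spectra. The bounds of Rubboli and Tomamichel~\cite{RT} concern a different limit, in which the states are fixed and the residual correlations vanish. That equal variances allow smaller catalysts was observed for approximate transitions in~\cite{LBK}, under the name of catalytic resonance. The orders $j\geq 3$ quantify this effect for exact transitions. Finally, entropy production of order $(\log d)^{-2}$ is known to be optimal in Landauer erasure with a $d$-dimensional bath~\cite{ReebWolf,LBP}. There the bath need not be restored.

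Our catalysts have a surprisal that is spread smoothly over a long interval. The idea that such a system barely registers a bounded shift is familiar from embezzling~\cite{vanDam} and catalytic coherence~\cite{Aberg}. It suggests the following explanation of the exponents. A nearly reversible transition nearly conserves the law of the total surprisal, so a change of $V$ has to be balanced by a covariance of order one. Between two catalysts of width $L$, this means a correlation coefficient of order $L^{-2}$, and so a mutual information of order $L^{-4}$. Between the system and one catalyst, it means a mutual information of order $L^{-2}$. In both cases at most $\delta$ is available.

\section{Proof of Theorem~\ref{TheMain}}
\label{SecMain}
We first express majorization in terms of surprisal. For a vector $u$ with non-negative entries, let
\[
   F_u(t):=\sum_i\min(u_i,e^{-t})\qquad(t\in\R).
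\]
This is additive under direct sums. If $u,v$ are distributions, $w>0$, and $\xi$ is an independent exponential variable of mean one, then
\begin{gather}
   F_u(t)=\Prob(S_u+\xi>t)\leq e^{-t}\dim u,\label{eqTail}\\
   F_{wu}(t)=wF_u(t+\log w),\quad F_{u\otimes v}(t)=\E F_u(t-S_v).\label{eqRules}
\end{gather}
The device of adding $\xi$ is taken from Mu et al.~\cite{MPST}. For distributions $P,Q$ of equal dimension, set $G_{P,Q}:=F_Q-F_P$. A standard characterization of majorization~\cite{MarshallOlkin} reads
\[
   P\succ Q\quad\Leftrightarrow\quad G_{P,Q}(t)\geq 0\mbox{ for all }t.
\]
The function $G_{P,Q}$ vanishes for $t\leq 0$ and is bounded in modulus by $e^{-t}\dim Q$. It is $1$-Lipschitz, since $F_P$ and $F_Q$ have slopes in $[-1,0]$. Also,
\begin{equation}
   G_{P,Q}(t)\geq 0\quad\mbox{unless}\quad\min_iQ_i<e^{-t}<\max_iQ_i,
   \label{eqOutside}
\end{equation}
because outside this range $F_Q(t)$ equals $1$ or $e^{-t}\dim Q$. We write $G_\pm:=\max(\pm G,0)$.

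Let $\chi_u(z):=\E e^{-zS_u}=\sum_iu_i^{1+z}$. Integrating~(\ref{eqTail}) gives
\begin{equation}
   \int e^{-zt}G_{P,Q}(t)\,dt=\frac{\chi_P(z)-\chi_Q(z)}{z(1+z)}\qquad({\rm Re}\,z>-1).
   \label{eqLaplace}
\end{equation}
In particular, $\int G_{P,Q}=H(Q)-H(P)$. More generally, the Taylor coefficients of~(\ref{eqLaplace}) are
\begin{equation}
   a_l(p,q):=\int\frac{(-t)^l}{l!}G_{p,q}(t)\,dt=(-1)^l\sum_{i=1}^{l+1}\frac{\Delta_i(p,q)}{i!}.
   \label{eqA}
\end{equation}
In dimension at most $m$, these numbers and the $l$-th moments of the surprisals are bounded in terms of $m$ and $l$, by~(\ref{eqTail}). For smooth $f$ of compact support, Taylor's formula yields
\begin{equation}
   \Big\|f*G_{p,q}-\sum_{l=0}^Ma_l(p,q)f^{(l)}\Big\|\leq C_{m,M}\|f^{(M+1)}\|,
   \label{eqTaylor}
\end{equation}
both in the $L^1$ norm and in the supremum norm. The same holds for $\E f(\cdot-S_q)$, with the Taylor coefficients of $\chi_q$ in place of the $a_l$.

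Three simple devices will be used repeatedly. In all of them, $L$ is a large parameter.

\emph{Scores.} For a profile $\rho$, let $X$ have the density $\rho_L(x):=\rho(x/L)/L$, and put $\psi_l:=\rho_L^{(l)}/\rho_L$ for $l\geq 1$. Then $\E\psi_l(X)=0$ and $\E\psi_l(X)^2=J_l(\rho)L^{-2l}$. The defining inequality of a profile gives $\E|\psi_l(X)|^i=O(L^{-li})$ for every $i\geq 1$.

\emph{Truncation.} Suppose that $\E\alpha=0$ and $\E|\alpha|^i=O(L^{-i})$ for every $i$. The truncation of $\alpha$ at a fixed level $h_0>0$ is
\[
   \alpha^\circ:=\alpha\one_{|\alpha|\leq h_0}-\E[\alpha\one_{|\alpha|\leq h_0}].
\]
It has mean zero, $|\alpha^\circ|\leq 2h_0$, $\E(\alpha^\circ)^2\leq\E\alpha^2$, and $\E|\alpha^\circ|^3\leq 8\E|\alpha|^3$. Moreover, $\E|\alpha-\alpha^\circ|\leq 2h_0^{1-i}\E|\alpha|^i$ for all $i$, so this error decays faster than any power of $L$.

\emph{Discretization.} Let $X$ have a density on $[0,L]$, and let $N\in\N$. Choose $0=x_0<\ldots<x_N=L$ such that each \emph{cell} $(x_{i-1},x_i]$ has probability $1/N$. Split the weight of the $i$-th cell into $\lceil Ne^{x_i}\rceil$ equal entries. The resulting distribution $r$ is the \emph{$N$-cell discretization} of $X$, and $\dim r\leq 2N^2e^L$. Its surprisal is a function of the cell, lies in $[2\log N,2\log N+L+1]$, and has the form
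\begin{equation}
   S_r=2\log N+X+\zeta,\quad\zeta\geq 0,\quad\E\zeta\leq\frac{L+1}N.
   \label{eqDisc}
\end{equation}
Indeed, $\zeta\leq x_i-x_{i-1}+1/N$ on the $i$-th cell. If $X$ is uniform, then $\zeta\leq(L+1)/N$ holds pointwise. For a function $\alpha$ of $X$, we denote by $\hat\alpha$ the conditional expectation of $\alpha^\circ$ given the cell. It has mean zero and inherits the bounds on $|\alpha^\circ|$ and on its moments.

The construction has two stages. The first produces catalysts for which majorization fails only slightly. Write $J_l:=J_l(\varphi)$. Given $p,q$ and $M\in\N$, define numbers $c_l$ and $I_L$ by
\begin{align}
   \sum_{l\geq 0}c_lz^l&:=\frac 1{\chi_q(z)}\sum_{l\geq 0}a_l(p,q)z^l,\label{eqCl}\\
   I_L&:=\frac{J_1}{L^2}\Big(\sum_{l=1}^M|c_l|\sqrt{J_l}\,L^{-l}\Big)^2.\nonumber
\end{align}
Since $\chi_q(0)=1$, we have $c_0=H(q)-H(p)$, and each $c_l$ is bounded in terms of $l$ and the dimension.

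\begin{lemma}
\label{LemApprox}
Fix $m$ and $M$. Let $X$ have density $\varphi_L$, and let $r$ be its discretization with $N=\lceil L^{M+2}\rceil$ cells. Let $p,q$ be distributions of equal dimension at most $m$, with $H(p)\leq H(q)$. Then there is a distribution $r_{12}\geq\frac 12r\otimes r$ with both marginals $r$ such that $D(r_{12}\|r\otimes r)\leq I_L$, and such that $G:=G_{p\otimes r\otimes r,\,q\otimes r_{12}}$ satisfies
\[
   \int G_-\leq I_L+O(L^{-M-1}).
\]
The implied constant depends only on $m$ and $M$.
\end{lemma}
\begin{IEEEproof}
Let $Y$ be an independent copy of $X$, and set
\[
   \alpha:=\psi_1(X),\qquad\beta:=\sum_{l=1}^Mc_l\psi_l(Y).
\]
Truncate both at level $1/4$. Define $r_{12}$ by multiplying each entry of $r\otimes r$ with the value of $1+\hat\alpha\hat\beta$ on its pair of cells. As $\hat\alpha$ and $\hat\beta$ have mean zero and modulus at most $1/2$, both marginals are $r$, and $r_{12}\geq\frac 12r\otimes r$. Using $\log(1+x)\leq x$,
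\[
   D(r_{12}\|r\otimes r)\leq\E(\hat\alpha\hat\beta)^2\leq\E\alpha^2\,\E\beta^2\leq I_L.
\]

For $x,x'>0$, the function
\[
   t\mapsto\min(x,e^{-t})+(x'-x)\one_{x<e^{-t}}-\min(x',e^{-t})
\]
is non-negative by concavity, and its integral is $x'\log(x'/x)-x'+x$. Sum it over the corresponding non-zero entries $x$ of $q\otimes r\otimes r$ and $x'$ of $q\otimes r_{12}$, and call the result $R$. Then $R\geq 0$ and $\int R=D(r_{12}\|r\otimes r)\leq I_L$. If $S,S'$ denote the surprisals of the two copies of $r$, then~(\ref{eqRules}) gives
\[
   (G+R)(t)=\E G_{p,q}(t-S-S')+\E[\hat\alpha\hat\beta\one_{S_q+S+S'>t}].
\]

We make three replacements on the right. First, $\hat\alpha\hat\beta$ may be replaced by $\alpha^\circ\beta^\circ$ without error, since $S$ and $S'$ are functions of the cells. Second, we replace $S+S'$ by $4\log N+X+Y$. Shifting a tail function by $\zeta$ changes it by $\zeta$ in $L^1$, so by~(\ref{eqTail}) and~(\ref{eqDisc}) this costs $O(L/N)$ in $L^1$. Third, we replace $\alpha^\circ\beta^\circ$ by $\alpha\beta$. Both have mean zero, so $\E[(\alpha\beta-\alpha^\circ\beta^\circ)\one_{X+Y>y}]$ vanishes for $y\notin[0,2L]$. The cost in $L^1$ is therefore at most $2L\,\E|\alpha\beta-\alpha^\circ\beta^\circ|$, which decays faster than any power of $L$.

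Let $f:=\varphi_L*\varphi_L$, so that $\|f^{(l)}\|_1=O(L^{-l})$. We have
\[
   \E[\alpha\beta\one_{X+Y>y}]=\sum_{l=1}^Mc_l\int_y^\infty\varphi_L'*\varphi_L^{(l)}=-\sum_{l=1}^Mc_lf^{(l)}(y).
\]
Up to an $L^1$ error $O(L^{-M-1})$, the function $(G+R)(\cdot+4\log N)$ thus equals
\[
   c_0\E f(\cdot-S_q)+\Big[f*G_{p,q}-\sum_{l=0}^Mc_l\E f^{(l)}(\cdot-S_q)\Big].
\]
Expand the bracket by~(\ref{eqTaylor}). By~(\ref{eqCl}), all derivatives of $f$ of order at most $M$ cancel, so the bracket is $O(L^{-M-1})$ in $L^1$. The first term is non-negative. Hence $\int G_-\leq\int R+O(L^{-M-1})$.
\end{IEEEproof}

The second stage removes the remaining violation. It applies to any pair $P,Q$ for which the negative part of $G_{P,Q}$ is small compared with the positive part. Like the extensions in~\cite{MP}, its catalyst contains one large entry and one large flat block. Between them we place a block with uniformly distributed surprisal, and we use correlations to spread the positive part of $G_{P,Q}$ over all relevant $t$.

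\begin{lemma}
\label{LemRepair}
There is an absolute constant $T_0$ such that the following holds. Let $T\geq T_0$, $K\geq 1$ and $0<\gamma\leq 1$, and suppose that $\kappa:=\gamma/(400T)$ satisfies $e^{-T}\leq\kappa\leq 1/(8K)$. Then there is a distribution $s$, depending only on $T,K,\gamma$, with $\log\dim s\leq 109T$ and the following property. If $P,Q$ are distributions of equal dimension with $Q_i\geq e^{-T}$ and $P_i\leq KQ_i$ for all $i$, and if $G:=G_{P,Q}$ satisfies
\[
   \int_0^TG_+\geq\gamma,\qquad\int G_-\leq 10^{-4}\gamma,
\]
then $P\otimes s\otimes s\succ Q\otimes s_{12}$ for some $s_{12}$ with both marginals $s$.
\end{lemma}
\begin{IEEEproof}
Let $W:=100T$, and let $U$ be uniform on $[0,W]$. Let $u^-:=(1)$, let $u^0$ be the discretization of $U$ with $N=\lceil e^{3T/2}\rceil$ cells, and let $u^+$ be uniform on $\lceil e^{107T}\rceil$ points. For large $T$, their surprisals satisfy $B_-=0$ and
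\[
   U+3T\leq B_0\leq U+4T,\qquad 107T\leq B_+\leq 108T.
\]
Choose the weights
\[
   w_-:=\sqrt{\kappa+e^{-3T}},\quad w_+:=\sqrt{\kappa/K},\quad w_0:=1-w_--w_+.
\]
Then $(w_-+w_+)^2\leq 6\kappa$ and $w_0^2\geq 1/2$. For indices $a,b$ in the order $-,0,+$, put $w_{ab}:=w_aw_b+\kappa\sigma_{ab}$, where
\[
   \sigma:=\begin{pmatrix}-1&1&0\\1&0&-1\\0&-1&1\end{pmatrix}.
\]
We have $w_{--}=e^{-3T}$ and $w_{++}\geq Kw_+^2$. Since $w_+\geq\sqrt 8\,\kappa$, we also have $w_{0+}\geq\kappa\geq e^{-T}$, and all $w_{ab}$ are at least $e^{-3T}$. Define
\[
   s:=\bigoplus_aw_au^a,\qquad s_{12}:=\bigoplus_{a,b}w_{ab}\,u^a\otimes u^b.
\]
The rows and columns of $\sigma$ sum to zero, so both marginals of $s_{12}$ are $s$. Clearly $\dim s\leq e^{109T}$ for large $T$. It remains to show that $\Gamma:=F_{Q\otimes s_{12}}-F_{P\otimes s\otimes s}$ is non-negative. We distinguish three ranges of $t$, with $t_1:=B_++106T<2B_+$.

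\emph{Range $t\leq 3T$.} Every entry of $s_{12}$ is at most $e^{-3T}$, so~(\ref{eqOutside}) applies.

\emph{Range $t\geq t_1$.} The surprisal of an entry of $Q\otimes s_{12}$ is at most $T+104T+B_++T=t_1$ in the blocks $(0,+)$ and $(+,0)$. It is at most $210T$ in the block $(0,0)$, and at most $B_++4T$ in any block with an index $-$. Every entry outside the block $(+,+)$ therefore contributes the largest possible amount $e^{-t}$ to $F_{Q\otimes s_{12}}(t)$. In the block $(+,+)$, each entry of $Q\otimes s_{12}$ is at least the corresponding entry of $P\otimes s\otimes s$, because $w_{++}Q_i\geq w_+^2P_i$. Hence $\Gamma(t)\geq 0$.

\emph{Range $3T<t<t_1$.} Write $\Gamma=\Gamma_1+\Gamma_2$ with
\[
   \Gamma_1:=F_{Q\otimes s_{12}}-F_{Q\otimes s\otimes s},\quad\Gamma_2:=F_{Q\otimes s\otimes s}-F_{P\otimes s\otimes s}.
\]
Let $\Pi(t):=\Prob(t-W<U\leq t)$. This function is $(1/W)$-Lipschitz, and $\Pi/W$ is the density of the sum of two independent copies of $U$.

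The block $(-,-)$ contributes at least $-e^{-t}\dim Q\geq-e^{-2T}$ to $\Gamma_1(t)$. Since $\min(x',y)-\min(x,y)\geq(x'-x)\one_{x'<y}$, any other block contributes at least
\[
   \kappa\,\sigma_{ab}\,\Prob(S_Q+B_a+B_b'-\log w_{ab}>t),
\]
where the prime denotes an independent copy. This probability equals $1$ for $(+,+)$. It is at least $\Prob(U>t)$ for $(-,0)$ and $(0,-)$, and at most $\Prob(U>t-114T)$ for $(0,+)$ and $(+,0)$. Thus
\begin{align}
   \Gamma_1(t)&\geq\kappa\big(1-2\Prob(t-114T<U\leq t)\big)-e^{-2T}\nonumber\\
   &\geq\kappa\big(0.72-2\Pi(t)\big)-e^{-2T}.\label{eqGammaOne}
\end{align}

By~(\ref{eqRules}),
\[
   \Gamma_2(t)=\sum_{a,b}w_aw_b\,\E G\big(t-B_a-B_b'+\log(w_aw_b)\big).
\]
As $G$ is $1$-Lipschitz, replacing $B_0$ by $U+2\log N$, and likewise $B_0'$, changes this by at most $2(W+1)/N$. After this replacement we treat $G_-$ and $G_+$ separately.

In the terms with an index $0$, the argument of $G$ has density at most $1/W$. Together they lose at most $W^{-1}\int G_-\leq 0.0004\kappa$ through $G_-$. The other four terms have total weight at most $6\kappa$. The Lipschitz property gives $(\sup G_-)^2\leq\int G_-\leq 10^{-4}$, so they lose at most $0.06\kappa$.

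For $G_+$ we keep only the term $(0,0)$. With $t_0:=4\log N-2\log w_0\in[0,9T]$, it equals
\[
   \frac{w_0^2}W\int G_+(y)\,\Pi(t-t_0-y)\,dy\geq 2\kappa\big(\Pi(t)-0.1\big).
\]
Here we restricted the integral to $[0,T]$ and used $\gamma/W=4\kappa$. When we add these bounds to~(\ref{eqGammaOne}), the terms containing $\Pi(t)$ cancel, and
\[
   \Gamma(t)\geq 0.45\kappa-e^{-2T}-2(100T+1)e^{-3T/2}.
\]
Since $\kappa\geq e^{-T}$, this is positive for large $T$.
\end{IEEEproof}

The two stages fit together as follows.
\begin{lemma}
\label{LemCombined}
Fix $m$, $M$ and $\mu\in(0,1]$. For all sufficiently large $L$ and all $\delta\in[L^{-M-1/2},1]$, there is a distribution $\bar r$ with $\log\dim\bar r\leq 330L$ and the following property. If $p,q$ have equal dimension at most $m$, and
\[
   \min_iq_i\geq\mu,\quad H(q)-H(p)=\delta,\quad I_L\leq 2\cdot 10^{-5}\delta,
\]
then $p\otimes\bar r\otimes\bar r\succ q\otimes\bar r_{12}$ for some $\bar r_{12}$ with both marginals $\bar r$.
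\end{lemma}
\begin{IEEEproof}
Take $r$ and $r_{12}$ from Lemma~\ref{LemApprox}, and set $P:=p\otimes r\otimes r$ and $Q:=q\otimes r_{12}$. We check the hypotheses of Lemma~\ref{LemRepair} for $T:=3L$, $K:=2/\mu$, $\gamma:=\delta/2$ and large $L$. The bounds on $\kappa=\delta/(2400L)$ are clear. From $r_{12}\geq\frac 12r\otimes r$ we get $P_i\leq KQ_i$ and $Q_i\geq e^{-2L-O(\log L)}\geq e^{-T}$. In particular, $\dim Q\leq e^{2L+O(\log L)}$. Furthermore,
\[
   \int G_-\leq\big(2\cdot 10^{-5}+O(L^{-1/2})\big)\delta\leq 10^{-4}\gamma.
\]
Finally, $\int G=\delta-D(r_{12}\|r\otimes r)$, and so
\[
   \int_0^TG_+\geq\delta-I_L-e^{-T}\dim Q\geq\gamma.
\]
Now put $\bar r:=r\otimes s$ and $\bar r_{12}:=r_{12}\otimes s_{12}$, with the factors regrouped. Neither $r$ nor $s$ depends on $p$ or $q$, and $\log\dim\bar r\leq 328L+O(\log L)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{TheMain}]
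By the rank condition, we may permute $p$ so that its support lies in that of $q$, and then delete the common zeros. Thus $q$ has dimension at most $m$ and all entries at least $\mu$. Mixing $p$ with the uniform distribution is a bistochastic map, so we may also assume that the entropy gap is exactly $\delta$.

By~(\ref{eqTail}), both $\E S_p^2$ and $\E S_q^2$ are at most $\E(\log m+\xi)^2\leq 9\log^2m$. Equations~(\ref{eqA}) and~(\ref{eqCl}) give
\[
   c_1=-\tfrac 12\Delta_2(p,q)+\delta\,(H(q)-1).
\]
Take $M=4$ and $L:=C'\delta^{-1/4}\log m$, where $25J_1^2/C'^4=10^{-5}$. If $\delta$ is small in terms of $m$, then
\[
   I_L=\frac{J_1^2}{L^4}\big(|c_1|+O(L^{-1})\big)^2\leq\frac{25J_1^2\log^4m}{L^4}=10^{-5}\delta,
\]
and $L^{-9/2}\leq\delta\leq 1$. Lemma~\ref{LemCombined} proves the theorem with $C=330C'$.
\end{IEEEproof}

\section{Proofs of Theorem~\ref{TheOrder} and Corollary~\ref{CorOptimal}}
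\label{SecOrder}
From now on, limits are taken along a critical sequence of order $j$, and implied constants may depend on that sequence. By~(\ref{eqA}),
\begin{equation}
\begin{gathered}
   a_l(p,q)=O(\delta)\quad\mbox{for }l<j-1,\\
   (-1)^{j-1}a_{j-1}(p,q)\to\Delta/j!.
\end{gathered}
\label{eqCritical}
\end{equation}
Both properties survive division of the series $\sum_la_lz^l$ by a power series with constant term $1$, provided that each of its coefficients stays bounded along the sequence.

\begin{IEEEproof}[Proof of Theorem~\ref{TheOrder}]
For the upper bound, take $M=2j$ and define $L$ by
\[
   J_1J_{j-1}(\Delta/j!)^2L^{-2j}=10^{-5}\delta.
\]
The coefficients $c_l$ in~(\ref{eqCl}) satisfy~(\ref{eqCritical}), and so $I_L=(1+o(1))10^{-5}\delta$. Lemma~\ref{LemCombined}, with $\mu=\frac 12\min_iq_i^*$, eventually applies and gives $\log d_c\leq 660L$.

For the lower bound, take any solution of~(\ref{eqC}). Put $r:=r_1\otimes\ldots\otimes r_k$ and
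\[
   P:=p\otimes r,\qquad Q:=q\otimes r_{1,\ldots,k},\qquad Q_0:=q\otimes r.
\]
Then $\delta=\int G_{P,Q}+D(Q\|Q_0)$. Since $G_{P,Q}\geq 0$, both terms are at most $\delta$. Let $z={\rm i}\omega$ with $\omega>0$. By~(\ref{eqLaplace}),
\[
   |\chi_P(z)-\chi_Q(z)|\leq\omega|1+z|\delta.
\]
The map $x\mapsto x^{1+z}$ on $[0,1]$ has Lipschitz constant $|1+z|$, so Pinsker's inequality $\|Q-Q_0\|_1^2\leq 2D(Q\|Q_0)$ gives
\[
   |\chi_Q(z)-\chi_{Q_0}(z)|\leq|1+z|\sqrt{2\delta}.
\]
Moreover, $\chi_P-\chi_{Q_0}=\chi_r(\chi_p-\chi_q)$ and $|1-\chi_r(z)|\leq\omega\E S_r=\omega H(r)$. Therefore
\begin{equation}
   \big(1-\omega H(r)\big)|\chi_p(z)-\chi_q(z)|\leq|1+z|\big(\sqrt{2\delta}+\omega\delta\big).
   \label{eqLower}
\end{equation}
Choose $\omega$ such that $|\Delta|\omega^j/j!=2\sqrt{2\delta}$. Taylor expansion gives
\[
   |\chi_p(z)-\chi_q(z)|=(1+o(1))\frac{|\Delta|\omega^j}{j!}+O(\delta\omega)=(2+o(1))\sqrt{2\delta}.
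\]
So~(\ref{eqLower}) implies $\omega H(r)\geq\frac 12-o(1)$, uniformly over all solutions. Eventually,
\[
   \log\dim r\geq\sum_iH(r_i)\geq\frac 13\left(\frac{\Delta^2}{8\,(j!)^2\,\delta}\right)^{\frac 1{2j}},
\]
as claimed.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{CorOptimal}]
Let $q^*$ have one entry $1/2$ and $m-1$ entries $1/(2m-2)$. Then $V(q^*)=\frac 14\log^2(m-1)$ and $H(q^*)>\log 2$. By continuity, there is a distribution $p^*=(a,\ldots,a,b,0,\ldots,0)\in\R^m$ with $0\leq b\leq a\leq 1/2$ and $H(p^*)=H(q^*)$. It satisfies
\[
   V(p^*)\leq b\log^2(a/b)\leq 4ae^{-2}\leq 2e^{-2}.
\]
Since $\frac 14\log^23>2e^{-2}$, the difference $V(q^*)-V(p^*)$ is at least a positive absolute constant times $\log^2m$ for all $m\geq 4$. The pairs $(p^*,(1-x)q^*+x\eta_m)$ realize every small entropy gap, and Theorem~\ref{TheOrder} applies to them with $j=2$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{TheSingle}}
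\label{SecSingle}
Set $n:=j-1$. The lower and upper bounds are linked by the following property of $\Lambda_n$. Test functions $\theta$ are real, smooth and compactly supported.

\begin{lemma}
\label{LemFisher}
If a probability measure $\nu$ on $[0,1]$ satisfies
\begin{equation}
   \int\big(2\theta^{(n)}-\theta^2\big)\,d\nu\leq\Lambda
   \label{eqDual}
\end{equation}
for all test functions $\theta$ on $\R$, then $\Lambda_n\leq\Lambda$. Furthermore, $(n!)^2\leq\Lambda_n<\infty$ and $\Lambda_1=4\pi^2$.
\end{lemma}
\begin{IEEEproof}
Let $\rho:=\nu*\varphi_\varepsilon$, a smooth density on $[0,1+\varepsilon]$. By Jensen's inequality, it inherits the derivative bounds of a profile from $\varphi_\varepsilon$. Averaging~(\ref{eqDual}) over translates of $\theta$ and integrating by parts gives
\[
   \int\big(2(-1)^n\theta\rho^{(n)}-\theta^2\rho\big)\leq\Lambda.
\]
Letting $\theta$ tend to $(-1)^n\rho^{(n)}/\rho$ in $L^2(\rho)$, we get $J_n(\rho)\leq\Lambda$. Rescaling to $[0,1]$ shows that $\Lambda_n\leq(1+\varepsilon)^{2n}\Lambda$, and $\varepsilon>0$ is arbitrary.

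For every profile, Cauchy--Schwarz gives $n!=|\int x^n\rho^{(n)}|\leq\sqrt{J_n(\rho)}<\infty$. Now let $n=1$. For $0<a<2\pi$, the function $\theta(x)=a\tan(\frac a2(x-\frac 12))$ is smooth on $[0,1]$ and solves $2\theta'-\theta^2=a^2$. Hence every profile satisfies
\[
   a^2=\int\big(-2\theta\rho'-\theta^2\rho\big)\leq J_1(\rho),
\]
and $\Lambda_1\geq 4\pi^2$. Conversely, for $d\nu=2\sin^2(\pi x)\,dx$, the same integration by parts bounds the left side of~(\ref{eqDual}) by $\int_0^18\pi^2\cos^2(\pi x)\,dx=4\pi^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound]
Let $\Lambda>0$, and suppose that along a subsequence
\[
   \log d_s\leq L:=\left(\frac{\Lambda\Delta^2}{2\,(j!)^2\,V\delta}\right)^{\frac 1{2n}}.
\]
We have to show that $\Lambda\geq\Lambda_n$. Note that $\delta$ is a constant multiple of $L^{-2n}$.

Take a solution of~(\ref{eqS}) with $\dim r\leq e^L$. Let $b$ be drawn from $r$, let $q^b$ be the conditional distribution of the system given $b$, and put $Z:=S_r/L$. By~(\ref{eqTail}), $\Prob(S_r>L+y)\leq e^{-y}$. After passing to a further subsequence, the law of $Z$ thus converges weakly to a probability measure $\nu$ on $[0,1]$.

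By~(\ref{eqRules}), the non-negative function $G:=G_{p\otimes r,\,q_{AB}}$ equals $\E G_{p,q^b}(\cdot-S_r)$, and its integral is $\delta-\E D(q^b\|q)$. Consequently
\[
   \int G\leq\delta,\quad\E D(q^b\|q)\leq\delta,\quad\E\|q^b-q\|_1\leq\sqrt{2\delta}.
\]
Fix a test function $\theta$. Then $\int\theta(t/L)G(t)\,dt=O(\delta)$. Expanding $\theta$ around $Z$ turns this into
\begin{equation}
   \sum_{l=0}^n\frac{(-1)^l}{L^l}\E\big[\theta^{(l)}(Z)\,a_l(p,q^b)\big]=O(L^{-n-1}).
   \label{eqBalance}
\end{equation}
The function $a_l(p,\cdot)$ is bounded on the simplex and smooth near $q^*$. Hence $a_l(p,q^b)=a_l(p,q)+O(\|q^b-q\|_1)$, and in the terms with $l\geq 1$ we may replace $q^b$ by $q$ at a cost $O(L^{-n-1})$. For $l=0$ we have
\[
   a_0(p,q^b)=\delta+y_b-D(q^b\|q),
\]
where $y_b:=\sum_iq^b_i(-\log q_i-H(q))$. With $\beta:=\Delta L^{-n}/(j!\,V)$, equations~(\ref{eqBalance}) and~(\ref{eqCritical}) now give
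\begin{equation}
   -\E[\theta(Z)y_b]=\beta V\,\E\theta^{(n)}(Z)+o(L^{-n}).
   \label{eqCov}
\end{equation}
For real $x$, the Gibbs variational inequality says that
\begin{align*}
   xy_b&\leq D(q^b\|q)+\log\E e^{x(S_q-H(q))}\\
   &=D(q^b\|q)+\tfrac 12x^2V(q)+O(|x|^3),
\end{align*}
where the expansion is for $x\to 0$. Insert $x=-\beta\theta(Z)$, average over $b$, and use~(\ref{eqCov}):
\[
   \beta^2V\,\E\theta^{(n)}(Z)\leq\delta+\tfrac 12\beta^2V\,\E\theta(Z)^2+o(\delta).
\]
Dividing by $\frac 12\beta^2V=\delta/\Lambda$ and taking the limit yields~(\ref{eqDual}). Lemma~\ref{LemFisher} gives $\Lambda\geq\Lambda_n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound]
Fix a profile $\rho$ and $\varepsilon\in(0,1)$, on which the implied constants may depend. Define $L$ by
\[
   J_n(\rho)(\Delta/j!)^2L^{-2n}=2V(1-\varepsilon)\delta.
\]
We will solve~(\ref{eqS}) with a catalyst of log-dimension at most $(1+2\varepsilon)L+O(\log L)$. Letting $\varepsilon\to 0$ and $J_n(\rho)\to\Lambda_n$ then finishes the proof.

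Put $N:=\lceil L^{2n+3}\rceil$ and $w:=\delta L^{-1/2}$. Then $L/N=O(\delta L^{-2})$, and eventually $w\geq 1/N$. A part of the catalyst of weight $w$ will be paired with $\eta_m$, so the main part has to produce
\[
   \tilde q:=\frac{q-w\eta_m}{1-w}=q+o(\delta).
\]
The numbers $a_l:=a_l(p,\tilde q)$ still satisfy~(\ref{eqCritical}), and $a_0=(1+o(1))\delta$. Also $\tilde V:=V(\tilde q)\to V$.

\emph{Step 1: the conditional distributions.} Let $v_i:=\tilde q_i(-\log\tilde q_i-H(\tilde q))$. Then $\sum_iv_i=0$ and
\[
   H(\tilde q+\lambda v)-H(\tilde q)=\lambda\tilde V-\tfrac 12\lambda^2\tilde V+O(|\lambda|^3).
\]
Since $\tilde q\to q^*$ and $V>0$, this function of $\lambda$ is eventually invertible near $0$, with uniform bounds. So there is a fixed $h_0>0$ and, for $|h|\leq 3h_0$, a smooth family of distributions $q[h]=\tilde q+\lambda(h)v$ with $H(q[h])=H(\tilde q)+h$. Their entries are bounded below by a positive constant, and
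\begin{equation}
   \lambda(h)=\frac h{\tilde V}+\frac{h^2}{2\tilde V^2}+O(|h|^3).
   \label{eqLambda}
\end{equation}
Concavity of $H$ gives $\lambda(h)\geq h/\tilde V$. Moreover,
\begin{equation}
   a_l(p,q[h])=a_l+b_lh+O(h^2)
   \label{eqLinear}
\end{equation}
with bounded $b_l$. For $l=0$, we have $b_0=1$ and there is no error term. In this proof, we define $c_l$ by the formal identity
\begin{equation}
   \Big(\sum_lb_lz^l\Big)\Big(\sum_lc_lz^l\Big)=\sum_la_lz^l.
   \label{eqFormal}
\end{equation}
Then $c_0=a_0$, and the $c_l$ satisfy~(\ref{eqCritical}).

\emph{Step 2: the main part.} Let $X$ and $Y$ be independent, with densities $\rho_L$ and $g:=\varphi_{\varepsilon L}$, and let $r$ and $r'$ be their $N$-cell discretizations. With the scores $\psi_l$ of $\rho_L$, set
\[
   \alpha:=-\sum_{l=1}^{2n}c_l\psi_l(X).
\]
Then $\E|\alpha|^i=O(L^{-ni})$ for all $i$, and $\E\alpha^2=2V(1-\varepsilon)\delta+o(\delta)$. Truncate at level $h_0$, and consider the continuous function $\tau\mapsto\E\lambda(\hat\alpha-\tau)$ on $[0,a_0]$. It is non-negative at $\tau=0$, because $\E\hat\alpha=0$. By~(\ref{eqLambda}), its value at $\tau=a_0$ is at most $-\varepsilon\delta/V+o(\delta)<0$. We choose $\tau\in[0,a_0]$ at which it vanishes, and put $h:=\hat\alpha-\tau$. Thus $\E q[h]=\tilde q$ and $\E h^2=O(\delta)$.

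Let $Q$ be the joint distribution in which the catalyst has distribution $r\otimes r'$ and, given its outcome, the system has distribution $q[h]$. The marginal of $Q$ on the system is $\tilde q$. We claim that $G:=G_{p\otimes r\otimes r',\,Q}$ satisfies
\begin{equation}
   G\geq-O(\delta L^{-2})\quad\mbox{uniformly on }\R.
   \label{eqAlmost}
\end{equation}
Indeed, by~(\ref{eqRules}), (\ref{eqDisc}) and the Lipschitz property,
\[
   G(t+4\log N)=\E G_{p,q[h]}(t-X-Y)+O(L/N).
\]
We average over $Y$ and apply~(\ref{eqTaylor}), using $\|g^{(l)}\|_\infty=O(L^{-l-1})$. We then insert~(\ref{eqLinear}), whose error term occurs only for $l\geq 1$ and so contributes $O(L^{-2}\E h^2)$. The result is
\[
   G(t+4\log N)=\sum_{l=0}^{2n}\E\big[(a_l+b_lh)g^{(l)}(t-X)\big]+O(\delta L^{-2}).
\]
Within the same error, $h$ may be replaced by $\alpha-\tau$. To see this, note that $X+\zeta$ in~(\ref{eqDisc}) is a function of the cell, so $\E[(\hat\alpha-\alpha^\circ)g^{(l)}(t-X-\zeta)]=0$. Dropping $\zeta$ costs $O(L/N)$, and $\E|\alpha-\alpha^\circ|$ is negligible.

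Let $f:=\rho_L*g$. Then $\E[\psi_i(X)g^{(l)}(t-X)]=f^{(i+l)}(t)$, and the sum becomes
\[
   \sum_{l=0}^{2n}\Big((a_l-\tau b_l)f^{(l)}(t)-b_l\sum_{i=1}^{2n}c_if^{(i+l)}(t)\Big).
\]
By~(\ref{eqFormal}), the total coefficient of $f^{(l)}$ is $(a_0-\tau)b_l$ for $l\leq 2n$. Since $\|f^{(l)}\|_\infty=O(L^{-l-1})$, the sum equals $(a_0-\tau)f(t)+O(\delta L^{-2})$. As $\tau\leq a_0$, this proves~(\ref{eqAlmost}).

\emph{Step 3: exactness.} Let $W:=(1+2\varepsilon)L$, and let $u$ be the $N$-cell discretization of a uniform variable on $[0,W]$. Define
\begin{align*}
   \bar r&:=(1-w)(r\otimes r')\oplus wu,\\
   q_{AB}&:=(1-w)Q\oplus w(\eta_m\otimes u).
\end{align*}
The marginals of $q_{AB}$ are exactly $q$ and $\bar r$, and $\log\dim\bar r\leq W+O(\log L)$. By~(\ref{eqRules}), $G_{p\otimes\bar r,\,q_{AB}}(t)$ equals
\begin{equation}
   (1-w)G\big(t+\log(1-w)\big)+w\,\E G_{p,\eta_m}(t+\log w-S_u).
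   \label{eqTotal}
\end{equation}
The second term is non-negative, because $p\succ\eta_m$. By~(\ref{eqOutside}), the first term can be negative only if
\[
   4\log N\leq t\leq 4\log N+(1+\varepsilon)L+O(1).
\]
For such $t$, the number $t+\log w-2\log N$ eventually lies in $[\log N,W]$. By~(\ref{eqDisc}), the expectation in~(\ref{eqTotal}) is then at least
\[
   \frac 1W\int_0^{\log N}G_{p,\eta_m}-O(L/N)=\frac{\log m-H(p^*)-o(1)}W.
\]
The second term of~(\ref{eqTotal}) is thus at least a positive constant times $\delta L^{-3/2}$, which eventually outweighs~(\ref{eqAlmost}). Hence~(\ref{eqTotal}) is non-negative for all $t$, that is, $p\otimes\bar r\succ q_{AB}$.
\end{IEEEproof}

\section{Conclusions}
\label{SecConclusions}
Apart from the rank condition, the first moment of the surprisal decides whether a correlated catalytic transition is possible. We have shown that, near equality of the entropies, the next moment in which the two distributions differ decides how large the catalysts must be. The relations~(\ref{eqC}) and~(\ref{eqS}) allow the same transitions, but not at the same cost. Generically, the number of bits needed by two mutually correlated catalysts is of the order of the square root of the number needed by a single one.

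Three questions remain open. First, Theorem~\ref{TheOrder} fixes $\log d_c$ only up to a factor depending on $j$. We have not tried to optimize the constants in Lemma~\ref{LemRepair}, and we do not know the analogue of $\Lambda_n$ for c-trumping. Second, our results are asymptotic in $\delta$, with the non-zero entries of $q$ bounded below. They do not describe the regime in which some of these entries tend to zero, where the rank condition comes into play. Third, the bistochastic map in~(\ref{eqS}) can always be replaced by a single permutation or unitary if the catalyst is chosen suitably~\cite{Wilming22}. Our lower bound applies in that setting, but our construction does not, and it would be interesting to know whether the order $\delta^{-1/2}$ can be reached there.

\begin{thebibliography}{99}
\bibitem{MarshallOlkin}
A.\ W.\ Marshall, I.\ Olkin, and B.\ C.\ Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

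\bibitem{MP}
M.\ P.\ M\"uller and M.\ Pastena, \emph{A generalization of majorization that characterizes Shannon entropy}, IEEE Trans.\ Inf.\ Theory \textbf{62}(4), 1711--1720 (2016).

\bibitem{Mueller}
M.\ P.\ M\"uller, \emph{Correlating thermal machines and the second law at the nanoscale}, Phys.\ Rev.\ X \textbf{8}, 041051 (2018).

\bibitem{Wilming21}
H.\ Wilming, \emph{Entropy and reversible catalysis}, Phys.\ Rev.\ Lett.\ \textbf{127}, 260402 (2021).

\bibitem{LBK}
P.\ Lipka-Bartosik and K.\ Korzekwa, \emph{Finite-size catalysis in quantum resource theories}, arXiv:2405.08914.

\bibitem{BNW}
P.\ Boes, N.\ H.\ Y.\ Ng, and H.\ Wilming, \emph{Variance of relative surprisal as single-shot quantifier}, PRX Quantum \textbf{3}, 010325 (2022).

\bibitem{Klimesh}
M.\ Klimesh, \emph{Inequalities that collectively completely characterize the catalytic majorization relation}, arXiv:0709.3680.

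\bibitem{Turgut}
S.\ Turgut, \emph{Necessary and sufficient conditions for the trumping relation}, J.\ Phys.\ A: Math.\ Theor.\ \textbf{40}, 12185--12212 (2007).

\bibitem{Bickel}
P.\ J.\ Bickel, \emph{Minimax estimation of the mean of a normal distribution when the parameter space is restricted}, Ann.\ Statist.\ \textbf{9}(6), 1301--1309 (1981).

\bibitem{Duan}
R.\ Duan, Y.\ Feng, X.\ Li, and M.\ Ying, \emph{Multiple-copy entanglement transformation and entanglement catalysis}, Phys.\ Rev.\ A \textbf{71}, 042319 (2005).

\bibitem{SS}
N.\ Shiraishi and T.\ Sagawa, \emph{Quantum thermodynamics of correlated-catalytic state conversion at small scale}, Phys.\ Rev.\ Lett.\ \textbf{126}, 150502 (2021).

\bibitem{Wilming22}
H.\ Wilming, \emph{Correlations in typicality and an affirmative solution to the exact catalytic entropy conjecture}, Quantum \textbf{6}, 858 (2022).

\bibitem{LBS}
P.\ Lipka-Bartosik and P.\ Skrzypczyk, \emph{All states are universal catalysts in quantum thermodynamics}, Phys.\ Rev.\ X \textbf{11}, 011061 (2021).

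\bibitem{Datta}
C.\ Datta, T.\ V.\ Kondra, M.\ Miller, and A.\ Streltsov, \emph{Entanglement catalysis for quantum states and noisy channels}, Quantum \textbf{8}, 1290 (2024).

\bibitem{RT}
R.\ Rubboli and M.\ Tomamichel, \emph{Fundamental limits on correlated catalytic state transformations}, Phys.\ Rev.\ Lett.\ \textbf{129}, 120506 (2022).

\bibitem{ReebWolf}
D.\ Reeb and M.\ M.\ Wolf, \emph{An improved Landauer principle with finite-size corrections}, New J.\ Phys.\ \textbf{16}, 103011 (2014).

\bibitem{LBP}
P.\ Lipka-Bartosik and M.\ Perarnau-Llobet, \emph{Minimizing dissipation via interacting environments: quadratic convergence to Landauer bound}, arXiv:2411.00944.

\bibitem{vanDam}
W.\ van Dam and P.\ Hayden, \emph{Universal entanglement transformations without communication}, Phys.\ Rev.\ A \textbf{67}, 060302 (2003).

\bibitem{Aberg}
J.\ \AA berg, \emph{Catalytic coherence}, Phys.\ Rev.\ Lett.\ \textbf{113}, 150402 (2014).

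\bibitem{MPST}
X.\ Mu, L.\ Pomatto, P.\ Strack, and O.\ Tamuz, \emph{From Blackwell dominance in large samples to R\'enyi divergences and back again}, Econometrica \textbf{89}(1), 475--506 (2021).
\end{thebibliography}
\end{document}
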